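\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\e}{\varepsilon}
\begin{document}

\title{A comparison theorem for anisotropic quark stars in energy-momentum squared gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an excess of tangential pressure produces heavier and larger quark stars in energy-momentum squared gravity (EMSG), for either sign of the coupling $\alpha$ and with no ansatz for the anisotropy. Within explicit bounds on the matter and on $\alpha$, every isotropic star is exceeded in mass and radius by a star of lower central density on any continuous sequence with $P_\perp\ge P_r$ whose members are anisotropic. That star is also more compact if the isotropic one has $2M/R\le2/3$ and a mean density at most $5/2$ times its surface density. An excess of radial pressure has the opposite effect. We verify the hypotheses, including existence of the stars, for the interacting quark equation of state. The stars are matched to vacuum without a surface layer. With this matching the isotropic maximum mass increases strictly with $\alpha$, which reverses the trend reported numerically.
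\end{abstract}

\section{Introduction}

General relativity (GR) is well tested in vacuum, but much less so inside dense matter. Energy-momentum squared gravity (EMSG) \cite{KK,RS} adds a term $\alpha T_{\mu\nu}T^{\mu\nu}$ to the action and differs from GR only where matter is present. Compact stars are therefore a natural test. Neutron stars were studied in \cite{Akarsu,NR} and isotropic quark stars in \cite{NR,Tang,PTB}. Bittencourt et al.\ \cite{Bitt} recently pointed out that a self-bound star in EMSG should end where the effective pressure vanishes, and not where the fluid pressure does.

Pressure anisotropy has been known since the work of Bowers and Liang \cite{BL} to change the limiting mass. Computations with particular anisotropy laws usually give heavier stars when $P_\perp>P_r$ \cite{Horvat,BV,PTBP}. Anisotropy as such does not guarantee this: in the model of Cadogan and Poisson \cite{CP} it lowers the mass. Analytic results, such as \cite{GOM}, bound the compactness of a single star, but do not order the mass-radius relations of different models. Li, Liu, Tang and Xiao \cite{Li} integrated the EMSG equations with the interacting quark equation of state (EoS) of \cite{BV}. From their parameter samples they concluded that anisotropy may give denser stars, and that the maximum mass falls as $\alpha$ grows.

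In this paper we turn the first conclusion into a theorem that holds for every anisotropy law of one sign, within the bounds stated below. We know of no earlier theorem of this kind, even in GR. There are two obstacles. The structure equations do not preserve the order of their solutions. Moreover, in EMSG the anisotropy also changes the effective radial EoS, and can soften it. We show that this change is at most one third of the effective anisotropy, and construct a barrier for which such a change is always outweighed by the anisotropic force. We then move the central pressure until the barrier is touched, in the spirit of the sliding method for elliptic equations \cite{BN}. As a second result, we show that the matching condition of \cite{Bitt} reverses the dependence of the isotropic maximum mass on $\alpha$. No numerical integration is used.

Section \ref{s2} recalls the field equations. Section \ref{s3} treats the EoS, the boundary conditions and the existence of the stars. Section \ref{s4} proves the results on mass and radius. Section \ref{s5} deals with the stability criterion, compactness and redshift, and Section \ref{s6} concludes.

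\section{Field equations in energy-momentum squared gravity}\label{s2}

In geometric units the action is
\[
S=\int\Big(\frac{\mathcal R}{16\pi}+\alpha T_{\mu\nu}T^{\mu\nu}+\mathcal L_m\Big)\sqrt{-g}\,d^4x .
\]
Let $\rho$ be the energy density, $P=P_r$ the radial pressure and $\sigma=P_\perp-P_r$ the anisotropy. We follow \cite{Li} in taking $\mathcal L_m=(P_r+2P_\perp)/3$ and dropping its second variation. The field equations are then Einstein's equations for an effective fluid. By Eqs.~(12)--(14) of \cite{Li}, its density, radial pressure and anisotropy are
\begin{align}
\e&=\rho+\alpha(\rho^2+8\rho P+3P^2)+\alpha\sigma\big(\tfrac{16}3\rho+4P+\tfrac23\sigma\big),\label{eps}\\
p&=P+\alpha(\rho^2+3P^2)+\alpha\sigma\big(\tfrac43\rho+\tfrac83P-\tfrac23\sigma\big),\label{pe}\\
\Delta&=\sigma\big[1-2\alpha\big(\rho-P-\tfrac43\sigma\big)\big].\label{De}
\end{align}
For the metric $ds^2=-e^{2\nu}dt^2+(1-2m/r)^{-1}dr^2+r^2d\Omega^2$, put
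\[
V=\frac{4\pi}3r^3,\qquad W=r\nu'=\frac{m+3Vp}{r-2m}.
\]
The Tolman-Oppenheimer-Volkoff equations become
\begin{equation}\label{tov}
rm'=3V\e,\qquad rp'=-(\e+p)W+2\Delta .
\end{equation}

\section{Quark matter equation of state and boundary conditions}\label{s3}

\subsection{The effective equation of state}

We work under the following assumption.

\medskip\noindent
\textbf{(Q)} The radial EoS is $P=f(\rho)$, where $f$ is $C^1$ on an interval $I=[\rho_-,\rho_*]$ of positive densities, and
\[
f(\rho_-)=-\frac{\rho_-}8,\qquad \frac5{16}\le f'\le\frac13,\qquad |\alpha|\rho_*\le\frac1{12}.
\]
In all stars considered, $\rho\in I$ and $|\sigma|\le\rho/10$.
\medskip

The first condition only fixes how far the EoS is continued below zero pressure. The anisotropy may depend on anything, including the radius and the central density. We write
\[
c=f',\qquad w=P/\rho\in[-\tfrac18,\tfrac13),\qquad u=\alpha\rho,\qquad t=\sigma/\rho .
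\]
Let $\hat\e(\rho)$ and $\hat p(\rho)$ be \eqref{eps} and \eqref{pe} with $\sigma=0$. Note that $\hat p(\rho_-)<0$. The isotropic effective EoS $E=E_\alpha$ is defined by $E(\hat p(\rho))=\hat\e(\rho)$, and is continued with slope $3$ outside $\hat p(I)$.

\begin{lemma}\label{L1}
Under (Q):
\begin{enumerate}
\item[(a)] $\hat p'\ge3/32$ and $5/2\le E'\le9/2$.
\item[(b)] $\e>\rho/2$, $\Delta$ has the sign of $\sigma$, and
\begin{equation}\label{trade}
|\e-E(p)|\le\tfrac13|\Delta| .
\end{equation}
\item[(c)] If $\alpha<\alpha'$ both satisfy (Q), then $E_{\alpha'}<E_\alpha$ on $[0,\hat p_\alpha(\rho_*)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\hat p'=c+u(2+6wc)\ge(5c-1)/6\ge3/32$, and for any $k$
\[
k\hat p'-\hat\e'=kc-1+uL_k,\qquad L_k=(k-1)(2+6wc)-8w-8c .
\]
$L_k$ is affine in $c$ and in $w$ separately, so its extremes are at the four corners of the range. This gives $|L_{5/2}|\le4/3$, $|L_{9/2}|\le4.7$ and $L_4>0$. Since $1-\frac52c\ge\frac16$ and $\frac92c-1\ge\frac{13}{32}$, the bounds on $E'$ follow. For $\alpha\ge0$ we also get $E'\le4$.

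(b) By \eqref{eps}, $|\e/\rho-1|\le4.7/12$. Next, $\Delta=\sigma(1-2uN)$ with $N=1-w-\frac43t\in(0,1.26)$, so $\Delta$ has the sign of $\sigma$. Let $s$ be the mean slope of $E$ between $\hat p(\rho)$ and $p$. Then
\[
\e-E(p)=u\sigma Q,\qquad Q=\tfrac{16}3+4w+\tfrac23t-s\big(\tfrac43+\tfrac83w-\tfrac23t\big).
\]
$Q$ is affine in $s$. At $s=\frac52,\,4,\,\frac92$ it equals, respectively,
\[
2-\tfrac83w+\tfrac73t,\qquad -\tfrac{20}3w+\tfrac{10}3t,\qquad -\tfrac23-8w+\tfrac{11}3t .
\]
For $\alpha\ge0$ this gives $|Q|\le2.6$, so $u(3|Q|+2N)<1$. For $\alpha<0$ it gives $|Q|\le3.7$, so $3|uQ|<1\le1-2uN$. In both cases \eqref{trade} holds.

(c) At fixed $p$, differentiation gives $\partial_\alpha E=-\rho^2F/\hat p'$, where
\[
F=1+3w^2-c(1+8w+3w^2)+8u(1-3w^2)(c-w).
\]
$F$ is affine in $c$. At $c=0$ it is at least $7/9$. At $c=1/3$ it equals $\frac23(1-3w)[1-w+4u(1-3w^2)]>0$. Hence $F>0$. Since $\hat p(\rho_*)$ increases with $\alpha$, the stated range of $p$ stays inside $\hat p(I)$ for all intermediate couplings.
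\end{proof}

\subsection{Boundary conditions}

Matching to the Schwarzschild exterior without a surface layer requires $p(R)=0$, and puts no condition on $P_\perp(R)$. The condition $P(R)=0$ used in \cite{Tang,PTB,Li} leaves $p(R)=\alpha(\rho^2+\frac43\rho\sigma-\frac23\sigma^2)\neq0$ when $\alpha\ne0$. The resulting jump of $\nu'$ was noticed in \cite{NR}, and the condition $p(R)=0$ was stated for perfect fluids in \cite{Bitt}. We adopt it throughout. For $\alpha>0$ the surface is then under a slight tension, $P\approx-\alpha\rho^2$.

A \emph{star} is a solution of \eqref{tov} on $[0,R]$ with continuous $\e>0$, $p$ and $\Delta$, such that
\[
m(0)=\Delta(0)=0,\qquad r>2m\ \text{ for }r>0,\qquad p>0\ \text{ for }r<R,\qquad p(R)=0 .
\]
Its mass is $M=m(R)$. Its central pressure $p_c=\hat p(\rho_c)$ increases with the central density $\rho_c$.

A \emph{sequence} consists of one star for each $p_c$ in an interval $(0,p_*]$. We require $R$ to be continuous in $p_c$, and $p,\e$ to be jointly continuous in $(r,p_c)$, up to $p_c=0$, where $R=0$. Under (Q) we take $p_*=\hat p(\rho_*)$, and $M_{\max}$ denotes the largest mass on the sequence.

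\subsection{Interacting quark matter}

The model of \cite{BV,Li} is built from
\[
\phi_{B,a}(\rho)=\frac{\rho-4B}3+\frac{m_s^4}{12\pi^2}\Big(1-\frac1a+3\ln z-\frac32z\Big),\qquad z=\frac{8\pi}{3m_s^2}\sqrt{\frac{\rho-B}a}.
\]
With $f=\phi_{B,a_4}$ and $g=\phi_{B_\perp,a_4^\perp}$, it sets $P=f(\rho)$ and $P_\perp=f(\rho_c)+g(\rho)-g(\rho_c)$. Thus
\[
\sigma=\int_\rho^{\rho_c}(f'-g')\,d\rho .
\]

\begin{proposition}\label{P1}
Let $m_s=50$ MeV, $B,B_\perp\in[57,92]$ MeV/fm$^3$, $a_4,a_4^\perp\in[0.1,1]$, $|\alpha|B\le1/300$ and $\rho_*=25B$. Suppose that one of the following holds:
\[
(+)\quad a_4^\perp\le a_4,\ B_\perp\ge B;\qquad\qquad(-)\quad a_4^\perp\ge a_4,\ B_\perp\le B .
\]
Then (Q) holds, and the solutions with $p_c-p=O(r^2)$ form a sequence in which $p$ and $\e$ decrease strictly outwards. Unless $(a_4^\perp,B_\perp)=(a_4,B)$, we have $\sigma>0$ for $r>0$ in case $(+)$, and $\sigma<0$ for $r>0$ in case $(-)$.
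\end{proposition}

This range contains the couplings and matter parameters of Tables 1 and 2 of \cite{Li}.

\begin{proof}
\emph{Step 1: assumption (Q).} Densities are in MeV/fm$^3$, so that $m_s^2\approx0.902$. Since $\ln z<z/2$, we have $f<(\rho-4B)/3$, and so $\rho_->32B/11$. For $\rho\ge32B/11>165.8$ and either set of parameters,
\[
\phi'_{B,a}=\tfrac13-b+\tfrac92ab^2,\qquad b=\frac{m_s^2}{6\pi\sqrt{a(\rho-B)}}\le\frac{0.152}{\sqrt{\rho-92}}<\frac1{50}.
\]
Hence $5/16\le\phi'\le1/3$. Also, $\phi'$ increases strictly with $a$ and decreases strictly with $B$, which gives the sign of $\sigma$ for $\rho<\rho_c$. Furthermore,
\[
|\partial_\rho\sigma|\le\tfrac1{50},\qquad|\sigma|\le0.304\big(\sqrt{25B-92}-\sqrt{\rho-92}\big).
\]
At fixed $\rho/B$, the last bound divided by $B$ is largest at $B=57$. It gives $|\sigma|\le0.15B<\rho/10$ on $I$, and $|\sigma|\le0.14B<\rho/25$ for $\rho\ge3.8B$.

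\emph{Step 2: the region $p\ge0$.} Where $w\le0$, \eqref{pe} gives $p\le P+1.2|\alpha|\rho^2$. This is negative at $\rho_-$ and for $\rho\le3.8B$. So $\rho>3.8B$ wherever $p\ge0$. For $\rho\ge3.8B$, at fixed $\rho_c$,
\begin{align*}
|\partial_\rho p-\hat p'|&=\big|u\big[t(\tfrac43+\tfrac83c)+\partial_\rho\sigma\,(\tfrac43+\tfrac83w-\tfrac43t)\big]\big|\le0.012,\\
|\partial_\rho\e-\hat\e'|&=\big|u\big[t(\tfrac{16}3+4c)+\partial_\rho\sigma\,(\tfrac{16}3+4w+\tfrac43t)\big]\big|\le0.034 .
\end{align*}
By Lemma \ref{L1}(a), $\partial_\rho p>0.08$. Thus $\e$ and $\Delta$ are smooth functions of $(p,p_c)$, and $0<\partial_p\e<6$. The number $\beta=-\partial_p\Delta|_{p=p_c}$ satisfies $|\beta|\le(1.21/50)/0.08<1$.

\emph{Step 3: the centre.} Put $p=p_c-r^2v$ and $m=r^3\mu$. Then \eqref{tov} reads
\[
\mu(r)=4\pi\int_0^1\tau^2\e(\tau r)\,d\tau,\qquad rv'+(2+2\beta)v=\frac{(\e+p)(\mu+4\pi p)}{1-2r^2\mu}+O(r^2v^2).
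\]
For bounded $v$, the operator on the left is inverted by $h\mapsto\int_0^1\tau^{1+2\beta}h(\tau r)\,d\tau$. The resulting map on $v$ has Lipschitz constant $O(r^2)$, uniformly in $p_c$. So there is a unique bounded solution near $r=0$. It is continuous in $p_c$ and has $v(0)>0$, so $p'<0$ for small $r>0$.

\emph{Step 4: $p'<0$ as long as $p\ge0$.} This is clear if $\Delta\le0$. In case $(+)$ we first note that, for $0\le p\le p_c$,
\begin{equation}\label{bds}
3.75B\le\e\le33.4B,\qquad\Delta\le0.164B,\qquad p\le\tfrac25\e .
\end{equation}
Indeed, for $\alpha\ge0$ we have $\e\ge\rho$ and $\Delta\le\sigma$. For $\alpha<0$, $p\ge0$ forces $P\ge0$, so $\rho>4B$, $\e\ge\rho-4.3\rho^2/(300B)$ and $\Delta\le7\sigma/6$. In both cases $\e\le\e(0)\le4\rho_c/3$. Finally $\e\ge E(0)+\frac52p-\Delta/3$ by Lemma \ref{L1}, and $E(0)\ge3.75B$ by the case $\sigma=0$.

Suppose that $r_1>0$ is the first zero of $p'$, with $p(r_1)\ge0$. Put $x=m/r$. At $r_1$ we have $W=2\Delta/(\e+p)\le0.0875$, so $x_1=x(r_1)\le0.075$. Also $(-rp')'=(\e+p)W'\le0$ there, while
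\[
(1-2x)\,rW'=(1+2W)(4\pi r^2\e-x)+8\pi r^2p\qquad\text{at }r_1 .
\]
Hence the mean density $m/V$ at $r_1$ is at least $3\e(r_1)$. Let $\ell$ be the ratio of $\e(0)$ to this mean density. Then $\e(0)/\e(r_1)\ge3\ell$, and $1\le\ell\le3$ by \eqref{bds}.

For $r=\tau r_1\le r_1$ we have $x\le x_1\min(\ell\tau^2,1/\tau)\le x_1\ell^{1/3}$. Since $\e V\le m$, we also have $W\le2.2x/(1-2x)$. Using $\Delta\ge0$, $\partial_p\e<6$ and $\e+p\le1.4\e$, we find
\[
\frac{\ln3\ell}{8.4}\le\int_{p(r_1)}^{p_c}\frac{dp}{\e+p}\le\int_0^{r_1}W\frac{dr}r\le\frac{0.165\,(\frac32\ell^{1/3}-1)}{1-0.15\,\ell^{1/3}} .
\]
As functions of $\ln\ell$, the left side is affine and the right side is convex. At $\ell=1$ they are approximately $0.131$ and $0.097$, and at $\ell=3$ approximately $0.262$ and $0.245$. The inequality therefore fails on all of $[1,3]$, a contradiction.

\emph{Step 5: the surface.} Since $\e>\rho_-/2$ and $2m<r$, the radius is bounded while $p\ge0$. If $r-2m\to0$ at some $r_2>0$, then $r-2m=O(r_2-r)$ and $\int W\,dr$ diverges. This is incompatible with $p\ge0$. So $p$ reaches zero at a finite $R>2M$, with $p'(R)<0$. Continuous dependence on $p_c$ follows. At $p_c=0$ the local solution has $p<0$ for $r>0$, so $R\to0$ as $p_c\to0$.
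\end{proof}

With $\Delta=0$, Steps 3 and 5 show that the isotropic stars form a sequence for every $f$ satisfying (Q).

\section{Analysis of the mass-radius relations}\label{s4}

\subsection{Dependence on the anisotropy}

The comparison theorem involves only the effective variables. A subscript $0$ marks a reference star.

\begin{theorem}\label{T1}
Let $E$ be Lipschitz on $[0,\infty)$, with $E(0)>0$ and $E'\ge5/2$. Consider a reference star with $\Delta_0\le0$ and nonincreasing $\e_0$, and a sequence with $\Delta\ge0$ that extends to $p_c=p_{c0}$. Assume that all these stars satisfy \eqref{trade}. Assume also that the reference star, or the member with $p_c=p_{c0}$, is anisotropic somewhere. Then:
\begin{enumerate}
\item[(i)] There is a member, with central pressure $p^\dagger<p_{c0}$, for which $M>M_0$ and $R>R_0$.
\item[(ii)] The first member with $M=M_0$ has $p_c<p^\dagger$ and $R>R_0$.
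\end{enumerate}
\end{theorem}

We need three lemmas. The first is Buchdahl's argument \cite{Buch}, which is known to extend to $\Delta\le0$ \cite{GOM}.

\begin{lemma}\label{L2}
In the reference star, $W_0<4$ and $2m_0/r<8/9$.
\end{lemma}

\begin{proof}
Drop the subscript, and put $\zeta=e^\nu$ and $\omega=\sqrt{1-2m/r}$. From \eqref{tov},
\[
\Big(\frac{\omega\zeta'}r\Big)'=\frac\zeta\omega\Big[\Big(\frac m{r^3}\Big)'+\frac{8\pi\Delta}r\Big]\le0 .
\]
Since $m/r^3$ is nonincreasing,
\[
\zeta(r)>\zeta(r)-\zeta(0)\ge\frac{\omega\zeta'}r\int_0^r\frac{y\,dy}{\sqrt{1-2m(r)y^2/r^3}}=\frac{\zeta\,\omega W}{1+\omega}.
\]
Thus $W<1+1/\omega$. But $W\ge(1-\omega^2)/(2\omega^2)$ because $p\ge0$. Hence $\omega>1/3$ and $W<4$.
\end{proof}

We compare a member of the sequence with the reference star at equal radius, on $J=[0,\min(R,R_0)]$. Put
\[
q=p-p_0,\qquad\delta m=m-m_0,\qquad\delta\e=\e-\e_0,\qquad\delta\Delta=\Delta-\Delta_0\ge0 .
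\]
By \eqref{trade}, we can write
\begin{equation}\label{split}
\delta\e=sq+\eta,\qquad|\eta|\le\tfrac13\delta\Delta,
\end{equation}
where $s\ge5/2$ is a bounded difference quotient of $E$. The structure equations give
\begin{align}
W-W_0&=\frac{(1+2W_0)\,\delta m+3Vq}{r-2m},\label{dW}\\
rq'&=-(\delta\e+q)W-(\e_0+p_0)(W-W_0)+2\,\delta\Delta.\label{dq}
\end{align}
The barrier is
\[
Y=\max(Y_-,Y_+),\qquad Y_-=\delta m-2Vq,\qquad Y_+=\delta m+\tfrac12Vq .
\]
So $Y=Y_-$ where $q\le0$, and $Y=Y_+$ where $q\ge0$. We call a member \emph{confined} if $Y\le0$ on $J$.

\begin{lemma}\label{L3}
A confined member has $\delta m\le0$ and $W\le4$ on $J$. Moreover, for $r>0$,
\begin{align}
&Y_-'\le0\quad\text{where }q\le0,\label{A}\\
&rY_+'\ge Vq\quad\text{where }q\ge0,\label{B}\\
&rq'+\gamma q\ge\frac{(\e_0+p_0)|\delta m|}{r-2m}+\frac23\delta\Delta,\label{C}
\end{align}
where $\gamma=(s+1)W+3V(\e_0+p_0)/(r-2m)=O(r^2)$.
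\end{lemma}

\begin{proof}
Clearly $\delta m\le0$. If $q\le0$, then $W\le W_0<4$ by \eqref{dW}. If $q\ge0$, then $Vq\le2(m_0-m)$, so
\[
W\le\frac{6m_0+3Vp_0-5m}{r-2m}.
\]
The right side is monotone in $m\in[0,m_0]$, with end values $(6m_0+3Vp_0)/r$ and $W_0$. Both are below $4$, because $W_0<4$ means $9m_0+3Vp_0<4r$.

From \eqref{dq},
\[
rY_-'/V=(3+2W)\delta\e+(2W-6)q+2(\e_0+p_0)(W-W_0)-4\,\delta\Delta .
\]
Let $q\le0$ and insert \eqref{split}. The coefficient of $q$ is positive, $W\le W_0$, and $(3+2W)\eta\le\frac{11}3\delta\Delta$. This proves \eqref{A}.

Likewise,
\[
rY_+'/V=(3-\tfrac12W)\delta\e+\tfrac12(3-W)q-\tfrac12(\e_0+p_0)(W-W_0)+\delta\Delta .
\]
Let $q\ge0$. By \eqref{dW} and $\delta m\le-Vq/2$,
\[
W-W_0\le\frac{Vq\,\max(0,\frac52-W_0)}{r-2m_0}.
\]
Since $\e_0V\le m_0$, we have $(\e_0+p_0)V/(r-2m_0)\le W_0$. Hence $(\e_0+p_0)(W-W_0)\le\frac{25}{16}q$. As $1\le3-\frac12W\le3$, the term containing $\eta$ is at least $-\delta\Delta$. Thus $rY_+'/V\ge(\frac52-\frac12-\frac{25}{32})q\ge q$, which is \eqref{B}.

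For \eqref{C}, substitute \eqref{split} and \eqref{dW} into \eqref{dq}, and use $2\,\delta\Delta-W\eta\ge\frac23\delta\Delta$.
\end{proof}

\begin{lemma}\label{L4}
The member with $p_c=p_{c0}$ is not confined. For a confined member with $p_c<p_{c0}$, the function $Y/V$ can vanish only at $r=R_0$, and only if $R>R_0$.
\end{lemma}

\begin{proof}
By \eqref{C}, the function $q\exp\int_0^r\gamma\,dr/r$ is nondecreasing along a confined member.

Suppose that the member with $p_c=p_{c0}$ is confined. Then $q(0)=0$, so $q\ge0$ and $Y=Y_+$. Since $Y(0)=0$ and $Y\le0$, \eqref{B} forces $q\equiv0$, and so $R=R_0$. Then \eqref{C} gives $\delta\Delta\equiv0$. Both stars are therefore isotropic, contrary to assumption.

Now let $p_c<p_{c0}$. At the centre,
\begin{equation}\label{centre}
Y/V=E(p_c)-E(p_{c0})+2(p_{c0}-p_c)<0 .
\end{equation}
By \eqref{A}, $Y$ stays negative up to and including the first zero of $q$, or throughout $J$ if there is none. At that zero $\delta m=Y<0$, so $q'>0$ by \eqref{C}. Hence $q>0$ on the rest of $J$, where $Y$ increases strictly by \eqref{B}. So $Y$ can vanish only at the right end of $J$, with $p>p_0\ge0$ there. This point is not the surface of the member, so it is $R_0$, and $R>R_0$.
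\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $\Phi(p_c)=\max_J(Y/V)$ is continuous on $[0,p_{c0}]$. It is negative at $0$ by \eqref{centre}, and positive at $p_{c0}$ by Lemma \ref{L4}. Let $p^\dagger$ be its first zero. By Lemma \ref{L4}, the corresponding member has $R>R_0$, and
\[
U:=m+\tfrac12Vp\quad\text{equals }M_0\text{ at }r=R_0 .
\]

We follow $U$ on $[R_0,R]$. Put $x_0=M_0/R_0<4/9$. Wherever $U\le x_0r$, we have $m\le x_0r$ and $m+3Vp\le6x_0r-5m$. As in Lemma \ref{L3}, this gives
\begin{equation}\label{Wout}
W\le\max\Big(6x_0,\frac{x_0}{1-2x_0}\Big)<4 .
\end{equation}
At such points, $\e\ge E(0)+2p-\Delta/3$ yields
\begin{equation}\label{Uout}
\begin{split}
rU'/V&=(3-\tfrac12W)\e+\tfrac12(3-W)p+\Delta\\
&\ge(3-\tfrac12W)E(0)+\tfrac32(5-W)p>0 .
\end{split}
\end{equation}
In particular $U'>0$ wherever $U=M_0$. Hence $M=U(R)>M_0$, which proves (i).

The mass is continuous along the sequence and starts from $0$. So it first equals $M_0$ at some $p_c<p^\dagger$. There $\Phi<0$, so $\delta m<0$ on $J\setminus\{0\}$. If $R\le R_0$, we would have $M<m_0(R)\le M_0$. This proves (ii).
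\end{proof}

Lemma \ref{L1} supplies the hypotheses on $E$ and the inequality \eqref{trade}. Taking either the reference star or the sequence to be isotropic gives the result for EMSG.

\begin{corollary}\label{C1}
Assume (Q), and fix $f$ and $\alpha$.
\begin{enumerate}
\item[(a)] Take any sequence with $\sigma\ge0$ whose members are anisotropic somewhere. Every isotropic star is exceeded in mass and radius by a member of lower central density.
\item[(b)] Every star with $\sigma\le0$, $\sigma\not\equiv0$ and nonincreasing $\e$ is exceeded in mass and radius by an isotropic star of lower central density.
\item[(c)] For the interacting quark model of Proposition \ref{P1}, with $(a_4^\perp,B_\perp)\ne(a_4,B)$, part (a) applies in case $(+)$ and part (b) in case $(-)$. In particular,
\[
M_{\max}^{(-)}<M_{\max}^{\rm iso}<M_{\max}^{(+)} .
\]
\end{enumerate}
\end{corollary}

In GR, \eqref{trade} is trivial because $\e=E(p)$ exactly. Theorem \ref{T1} then needs no bound on the size of the anisotropy.

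\subsection{Dependence on the coupling}

That the coupling acts by stiffening or softening the effective EoS was discussed in \cite{Akarsu}. By Lemma \ref{L1}(c), increasing $\alpha$ always stiffens quark matter satisfying (Q). It is a familiar expectation that stiffer matter supports more mass, and we prove the form of it that we need.

\begin{lemma}\label{L5}
Let $E_0$ and $E_1$ be positive, increasing and Lipschitz, with $E_1<E_0$ on $[0,p_{c0}]$. Given the isotropic star with EoS $E_0$ and central pressure $p_{c0}$, there is an isotropic star with EoS $E_1$ for which $p_c<p_{c0}$, $M=M_0$ and $R>R_0$.
\end{lemma}

\begin{proof}
Use $p$ as the independent variable, and put $n=m+Vp$. Then \eqref{tov} gives $dn/dp=-H$, where $H=3V/W-V$ does not involve the EoS. At fixed $n$ and $p$,
\[
\frac{\partial H}{\partial V}=\frac{3n(r-2m)}{(m+3Vp)^2}+\frac{r-m+3Vp}{m+3Vp}>0 .
\]
Let $Z=n(p)-n_0(p)$ on $[0,p_c]$. For small $p_c$, $Z<0$ throughout. Near the centre of a star,
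\[
n\sim{\rm const}\cdot(\e_c+p_c)^{-1/2}(\e_c+3p_c)^{-3/2}(p_c-p)^{3/2},
\]
so $Z>0$ somewhere when $p_c=p_{c0}$. By continuity, some $p_c<p_{c0}$ has $\max Z=0$. Consider that star.

We claim that $r>r_0(p)$ at every zero of $Z$. Suppose that $r\le r_0(p)$, that is, $q(r)\le0$. At any zero of $q$ we have $\delta m=Z\le0$ and $\delta\e<0$, so $q'>0$ by \eqref{dW} and \eqref{dq}. Hence $q\le0$ on all of $[0,r]$, and so $\delta\e<0$ there. It follows that $m(r)<m_0(r)\le m_0(r_0(p))$, which gives $Z<0$. This proves the claim.

At a zero of $Z$ we therefore have $dZ/dp<0$. Since $Z\le0$, the zero must lie at $p=0$. There $M=M_0$ and $R>R_0$.
\end{proof}

\begin{theorem}\label{T2}
Let $\alpha<\alpha'$ both satisfy (Q), with the same $f$ and $I$. Every isotropic star at coupling $\alpha$ is exceeded in mass and radius by an isotropic star of lower central density at coupling $\alpha'$. In particular, $M_{\max}^{\rm iso}$ increases strictly with $\alpha$. For $f=(\rho-4B)/3$ and $\alpha>0$,
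\begin{equation}\label{gain}
M^{\rm iso}_{\max}(\alpha)\ge\frac{M^{\rm iso}_{\max}(0)}{\sqrt{1-8\alpha B+64\alpha^2B^2}} .
\end{equation}
\end{theorem}

\begin{proof}
The scaling $(r,m,p,\e)\mapsto(\lambda r,\lambda m,p/\lambda^2,\e/\lambda^2)$ takes a star with EoS $E_\alpha$ to one with EoS $\lambda^{-2}E_\alpha(\lambda^2p)$. By Lemma \ref{L1}(c), this EoS exceeds $E_{\alpha'}$ on $[0,p_{c0}/\lambda^2]$ for $\lambda>1$ close to $1$. Lemma \ref{L5} then gives a star at coupling $\alpha'$ with $M=\lambda M_0$, $R>\lambda R_0$ and $p_c<p_{c0}$. Its central density is lower, because $\hat p$ increases with both $\rho$ and $\alpha$.

For $f=(\rho-4B)/3$, we find exactly
\[
E_\alpha(p)-3p=4B\big[1-2\alpha(4B+2P)\big].
\]
Let $\alpha>0$ and $p\ge0$. If $P<0$, then $P\ge-\alpha(16B^2+24BP+12P^2)>-16\alpha B^2$. Hence in all cases $E_\alpha(p)<3p+4B/\lambda^2$, where $\lambda^{-2}=1-8\alpha B+64\alpha^2B^2$. The right side is the GR EoS scaled by $\lambda$, and Lemma \ref{L5} gives \eqref{gain}.
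\end{proof}

The opposite trend was found for isotropic stars with the same field equations in \cite{PTB}, and for anisotropic stars in \cite{Li}. Both calculations stop at $P=0$. For $\alpha>0$ this omits an outer layer in which $p>0$. For $\alpha<0$ it includes a layer in which $p<0$.

Theorem \ref{T2} combines with Corollary \ref{C1}. In the model of Proposition \ref{P1}, with fixed $B$ and $a_4$,
\[
M^{(-)}_{\max}(\alpha)<M^{\rm iso}_{\max}(\alpha)<M^{\rm iso}_{\max}(\alpha')<M^{(+)}_{\max}(\alpha')\qquad(\alpha<\alpha').
\]

\section{Other physical properties of the stars}\label{s5}

\subsection{The stability criterion}

The first member of a sequence to reach a given mass is heavier than all earlier members. It therefore has $dM/d\rho_c\ge0$ whenever this derivative exists. By Theorem \ref{T1}(ii), a sequence as in Corollary \ref{C1}(a) reaches $M^{\rm iso}_{\max}$ in this way, at a lower central density than the isotropic sequence. In this sense the isotropic limit is reached on the side allowed by the Harrison-Zeldovich-Novikov criterion used in \cite{Li}.

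This is a statement about equilibria only. Dynamical stability also depends on how $\sigma$ responds to a displacement, which the equilibrium law does not determine \cite{DP}.

\subsection{Compactness and redshift}

Let $C=2M/R$. The surface redshift $(1-C)^{-1/2}-1$ increases with $C$. Theorem \ref{T1}(ii) shows that positive anisotropy, at equal mass, gives a \emph{less} compact star. Greater compactness appears further along the sequence.

\begin{theorem}\label{T3}
In Theorem \ref{T1}, suppose also that
\begin{equation}\label{cond}
\frac{2M_0}{R_0}\le\frac23,\qquad\frac{3M_0}{4\pi R_0^3}\le\frac52E(0).
\end{equation}
Then the member with central pressure $p^\dagger$ has greater mass, radius, compactness and surface redshift than the reference star. The same strengthening applies to Corollary \ref{C1}.
\end{theorem}

\begin{proof}
We have $U=x_0r$ at $r=R_0$. It suffices to show that $U'>x_0$ at every point of $[R_0,R]$ where $U=x_0r$, for then $M=U(R)>x_0R$.

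At such a point, $x_0\le1/3$ and \eqref{Wout} give $W\le2$. Also $m\le r/3$, so $W\le1+9Vp/r$. By \eqref{Uout},
\[
rU'\ge V\big[(3-\tfrac12W)E(0)+\tfrac92p\big].
\]
If $E(0)V>r/3$, then $rU'\ge2E(0)V>x_0r$. Otherwise $(3-\frac12W)E(0)\ge\frac52E(0)-\frac32p$, and \eqref{cond} gives
\[
rU'\ge\tfrac52E(0)V+3Vp\ge x_0r\,(r/R_0)^2+3Vp>x_0r .
\]
The last inequality is strict because either $r>R_0$ or $p>0$.
\end{proof}

For an isotropic reference star, $E(0)$ is the effective surface density. Condition \eqref{cond} then involves no anisotropic quantity, and published values satisfy it with a wide margin. The maximum-mass bag-model star of GR has $M\approx0.0258B^{-1/2}$ and $R\approx0.095B^{-1/2}$ \cite{Witten}. This gives $C\approx0.54$ and a mean density of about $1.8$ times the surface density. The isotropic maximum-mass entries in Table 1 of \cite{Li}, although cut at $P=0$, give nearly the same two numbers. These values are illustrations and are not used in any proof.

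\section{Conclusions}\label{s6}

We have proved a comparison theorem for static anisotropic stars and applied it to quark matter in EMSG. Under assumption (Q), an excess of tangential pressure raises the maximum mass for either sign of $\alpha$, whatever the anisotropy law, provided that the law yields a continuous sequence. An excess of radial pressure lowers it, provided that the effective density does not increase outwards. For the interacting quark model these provisos are proved in an explicit parameter range.

The theorem also makes precise the suggestion of \cite{Li} that anisotropic stars can be denser. At equal mass, the star with $P_\perp>P_r$ is larger and has a lower central density. Further along the sequence, and still at a lower central density, there is a star that is heavier and larger, and also more compact when \eqref{cond} holds. Finally, once the stars are matched to vacuum without a surface layer, the isotropic maximum mass increases with $\alpha$.

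Three questions remain. We do not treat couplings with $|\alpha|\rho_*>1/12$. We do not prove monotonicity in $\alpha$ at a fixed nonzero anisotropy. We also do not claim that the more compact star of Theorem \ref{T3} is the maximum-mass member of its sequence, or that it is dynamically stable.

\end{document}
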